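\documentclass{article}
\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\td}{{\mathbb T}^d}
\newcommand{\h}{\widehat}
\newcommand{\w}{\widetilde}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\SF}{$(\mathrm{SF}_n)$}
\newcommand{\UU}{$(\mathrm U_n)$}
\newcommand{\LO}{$(\mathrm L_n)$}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\title{Sharp conditions for approximation by multivariate\\
Kantorovich--Kotelnikov operators}
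\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $L_p$-error, $1\le p\le\infty$, of multivariate Kantorovich--Kotelnikov
type operators is compared with the modulus of smoothness of order $n$.
Necessary and sufficient conditions for the upper estimate and for the
two-sided estimate are obtained, assuming only that the analysis and synthesis
operators are bounded. In the band-limited case, we find all H\"older classes
that can replace $C^{n+d+1}$ in the theorem of Kolomoitsev and Skopina.
For $p\ne2$ the critical exponent is $\max\{n,\,nd/(d+2n-2\sigma)\}$, where
$\sigma=d|1/p-1/2|$. The exact order of the error is also found for the
$\sinc$-series with averages over an arbitrary bounded set.
\end{abstract}

\section{Introduction}

Two functions $\phi$, $\w\phi$ on $\rd$ and a dilation matrix $M$ generate the
multivariate Kantorovich--Kotelnikov operators
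$$
Q_jf=\sum_{k\in\zd}|\det M|^j\,\langle f,\w\phi(M^j\cdot-k)\rangle\,
\phi(M^j\cdot-k),\qquad j\in\Z.
$$
For $d=1$ and $\w\phi=\chi_{[0,1]}$, these are the series of~\cite{BBSV}, in
which the samples of $f$ are replaced by its local means. The basic error
estimate for $Q_j$ reads
\begin{equation}\label{iso}
\|f-Q_jf\|_p\le C\,\omega_n(f,\|M^{-j}\|)_p,\qquad f\in L_p .
\end{equation}

Jia~\cite{Jia} showed that \emph{\eqref{iso} holds for $1\le p\le\infty$ and
isotropic $M$ if $\phi\in L_p$ and $\w\phi\in L_q$, $1/p+1/q=1$, have compact
supports and $Q_0$ reproduces the polynomials of degree less than $n$.}
Band-limited generators were treated by Kolomoitsev and
Skopina~\cite[Theorems 17 and 17$'$]{KS}. In the notation of Section~2, their
main result is as follows: \emph{\eqref{iso} holds for $1<p<\infty$ if
$\phi\in\B$, $\supp\h\phi\subset B_{1-\varepsilon}$, $\w\phi\in\B\cup\LL_q$,
both $\h\phi$ and $\h{\w\phi}$ are of class $C^{n+d+1}$ near the origin, and
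\begin{equation}\label{comp}
1-\h\phi(\xi)\overline{\h{\w\phi}(\xi)}=O(|\xi|^n),\qquad \xi\to0 .
\end{equation}
For $p=1,\infty$, the same is true with $\phi\in\B\cap\LL_p$ and
$\w\phi\in\LL_q$.}

The same authors later extended this theorem in~\cite{KS21,KS22}, where
$\w\phi$ may also be a distribution. They obtained the anisotropic estimate
\begin{equation}\label{D}
\|f-Q_jf\|_p\le C\,\Omega_n(f,M^{-j})_p
\end{equation}
under~\eqref{comp} and the Strang--Fix conditions. In place of the class
$C^{n+d+1}$, they require the $n$th derivatives of
$\h\phi\overline{\h{\w\phi}}$ and of $\h\phi(\cdot+l)$, $l\ne0$, to be Fourier
multipliers near the origin. The standard multiplier theorems ensure this for
smoothness greater than $n+\sigma$, where
$$
\sigma=d\,|1/p-1/2| .
$$
Under further hypotheses, these papers and~\cite{KP} also give lower estimates,
in some cases the two-sided estimate
\begin{equation}\label{T}
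\|f-Q_jf\|_p\asymp\Omega_n(f,M^{-j})_p .
\end{equation}
Two-sided estimates in Banach lattices of functions of one variable were
recently proved in~\cite{K26}. All these conditions on the generators are
sufficient ones. Conditions that are also necessary are classical in $L_2$,
see~\cite{BDR,JZ}, where they rest on Plancherel's theorem.

In this paper we characterize both~\eqref{D} and~\eqref{T} for all
$1\le p\le\infty$. No smoothness, decay or support condition is imposed; we
assume only that the two operators of which $Q_j$ is composed are bounded
(Theorem~\ref{crit} and Corollary~\ref{mult}). The criteria consist of a
Strang--Fix type condition on $\phi$ and of conditions on one periodic
function,
\begin{equation}\label{lam}
\lambda(\xi)\sim\sum_{k\in\zd}\lambda_ke^{-2\pi i(k,\xi)},\qquad
\lambda_k=\langle\phi,\w\phi(\cdot-k)\rangle .
\end{equation}
We then find exactly how much smoothness the theorem of~\cite{KS} needs.

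\begin{defi}\label{adm}
Put
$$
s_0=\max\Big\{n,\ \frac{nd}{d+2n-2\sigma}\Big\}.
$$
A number $s$ is called \emph{admissible} if $s>s_0$, or if $s=s_0$,
$1<p<\infty$ and $\sigma\ne n$.
\end{defi}

Our main result (Theorems~\ref{main} and~\ref{sharp}) is that \emph{for
$p\ne2$, the class $C^{n+d+1}$ can be replaced by $C^s$ if and only if $s$ is
admissible. For admissible $s$, the two-sided estimate~\eqref{T} holds if and
only if
\begin{equation}\label{ell}
|1-\lambda(\xi)|\asymp|\xi|^n\ \text{ a.e. on }\td,
\quad\text{and}\quad 1<p<\infty\ \text{ or }\ d=1 .
\end{equation}}
For $p=2$ no smoothness is needed in~\eqref{D}. Note that
$s_0\le\max\{n,d/2\}$, and that $C^n$ suffices if $1<p<\infty$ and $d\le2n$.
For $1<p<\infty$ we also have the dimension-free bound
$s_0\le\frac n2\max\{p,q\}$. The hardest case is $n<\sigma<d/2$. There $s_0$
lies below the exponent $\sigma$ of H\"ormander's multiplier theorem, and we
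rely on a multiplicative inequality for multipliers (Lemma~\ref{key}).

Section~2 fixes the notation. In Section~3 we collect known tools and describe
the role of $\lambda$. Section~4 contains the multiplier lemmas, and Section~5
the main theorems. In Section~6 we apply them to $\sinc$-series and to
compactly supported generators.

\section{Notation and basic facts}

Throughout, $n\in\mathbb N$, $1\le p\le\infty$, and $1/p+1/q=1$. The norms of
$L_p=L_p(\rd)$ and $\ell_p=\ell_p(\zd)$ are both written $\|\cdot\|_p$. We put
$\langle f,g\rangle=\int f\overline g$, $B_r=\{|x|\le r\}$,
$\td=[-\frac12,\frac12]^d$, and $[\alpha]=\alpha_1+\dots+\alpha_d$. A box is a
product of $d$ nondegenerate compact intervals. The Fourier transform is
$\h f(\xi)=\int f(x)e^{-2\pi i(x,\xi)}dx$, and $\check f$ is its inverse. The
constants in $\lesssim$ and $\asymp$ do not depend on $f$, on $j$, or on the
sequences involved.

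Let $s=k+\kappa>0$ with $k\in\Z_+$ and $0\le\kappa<1$. The space $C^s$
consists of the functions with bounded continuous derivatives up to order $k$,
those of order $k$ being $\kappa$-H\"older if $\kappa>0$. The seminorm
$\|h\|_{\dot C^s}$ is the largest H\"older constant of the derivatives of order
$k$, or their largest sup-norm if $\kappa=0$. A function belongs to a class
\emph{near a point} if it agrees a.e.\ with a member of the class in a
neighbourhood of that point.

Fix a radial $\eta\in C^\infty$ with $0\le\eta\le1$, $\eta=1$ on $B_{1/2}$ and
$\supp\eta\subset B_1$. Put
$$
\eta_\delta=\eta(\cdot/\delta),\qquad \psi=\eta-\eta_{1/2},\qquad
\tau_\delta=\sum_{l\in\zd}\eta_\delta(\cdot+l)\quad(\delta\le1/2).
$$

As in~\cite{KS}, $\B$ is the class of those $\phi$ for which
$\h\phi=\chi_\Pi F$, where $\Pi$ is a box and $F\in C^d(\Pi)$. The class
$\LL_p$ is defined by the condition $\sum_k|\phi(\cdot+k)|\in L_p(\td)$. We
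write $\phi\in\RR_p$ if $\|\sum_ka_k\phi(\cdot-k)\|_p\lesssim\|a\|_p$ for all
finitely supported $a$. One has $\LL_p\subset\RR_p$, and $\B\subset\RR_p$ for
$1<p<\infty$, see~\cite[Lemma~5]{KS}. Clearly, $\RR_p=\LL_p$ for $p=1,\infty$.

\begin{defi}
We call $(\phi,\w\phi)$ a \emph{$p$-pair} if $\phi\in\RR_p$ and
$\w\phi\in\RR_q$. A $p$-pair is \emph{regular} if $\phi\in\B\cup\LL_p$ and
$\w\phi\in\B\cup\LL_q$.
\end{defi}

Thus a $p$-pair is one for which the synthesis and analysis operators
$$
Sa=\sum_ka_k\phi(\cdot-k),\qquad Af=\{\langle f,\w\phi(\cdot-k)\rangle\}_k
$$
are bounded from $\ell_p$ to $L_p$ and from $L_p$ to $\ell_p$, respectively.
We have $Q:=Q_0=SA$.

With $\Delta_hf=f-f(\cdot+h)$, the moduli of smoothness are
$$
\omega_n(f,t)_p=\sup_{|h|<t}\|\Delta_h^nf\|_p,\qquad
\Omega_n(f,M^{-j})_p=\sup_{|h|<1}\|\Delta^n_{M^{-j}h}f\|_p .
$$
The substitution $f\mapsto f(M^{-j}\cdot)$ reduces~\eqref{D} and~\eqref{T} to
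the case $j=0$. Estimate~\eqref{iso} is equivalent to~\eqref{D}, since it
follows from~\eqref{D} and coincides with it for $j=0$. We therefore work with
$j=0$ and write $\omega(f)=\omega_n(f,1)_p$. For the same reason, $M^j$ may be
replaced everywhere by any invertible matrix.

Let $\M_p$ be the space of Fourier multipliers of $L_p$, and let $\mu(D)$ be
the operator with symbol $\mu$. Here $\M_\infty=\M_1$ consists of the Fourier
transforms of finite measures. The Wiener algebra $W$ is normed by
$\|\mu\|_W=\|\check\mu\|_1$.

The $\zd$-periodic elements of $\M_p$ are exactly the symbols of the bounded
convolutions on $\ell_p$ (with summable kernel if $p=\infty$). For such $\mu$,
the operator $\mu(D)$ acts on $f\in L_p$ by applying the convolution to each of
the sequences $\{f(x+k)\}_k$. We use the same notation on $\ell_p$. The two
norms agree, and inequalities between such operators pass from $\ell_p$ to
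$L_p$. These operators commute with each other, and $\mu(D)S=S\mu(D)$,
$\mu(D)A=A\mu(D)$. This is clear for trigonometric polynomials and follows in
general by taking Fej\'er means.

Put $z_\nu(\xi)=1-e^{2\pi i\xi_\nu}$, so that $z^\alpha(D)$ is a mixed
difference with unit steps. For a function or a sequence $f$, set
$$
|f|_n=\sum_{[\alpha]=n}\|z^\alpha(D)f\|_p .
$$
Finally, put
$$
P=\eta_{1/4}(D),\qquad Rf=\{Pf(k)\}_k,\qquad
Ta=\sum_ka_k(\eta_{1/2})^\vee(\cdot-k).
$$
Then $R$ and $T$ are analysis and synthesis operators with Schwartz generators,
and the Poisson summation formula gives
\begin{equation}\label{TR}
TR=P,\qquad RT=\tau_{1/4}(D).
\end{equation}

\section{Preliminary results}

We begin with known facts on multipliers. For (i) see~\cite{Gr}. Part (ii) is
the Calder\'on--Torchinsky form of H\"ormander's theorem~\cite{CT,GHHN}. Parts
(iii) and (iv) are the classical results of Bernstein and Wiener. Part (v) is a
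case of the Fefferman--Stein interpolation theorem~\cite{FS}, combined with the
atomic decomposition of $H^1$. By an \emph{atom} we mean a function $a$ with
$\supp a\subset B_\varrho$, $\|a\|_2\le\varrho^{-d/2}$ and $\int a=0$, for some
$\varrho>0$.

\begin{lem}\label{facts}
{\rm(i)} $\M_p=\M_q$ is a Banach algebra, $\|\mu\|_{\M_p}\le\|\mu\|_W$, and the
norm is invariant under invertible affine changes of variable. An a.e.\ limit
of a bounded sequence in $\M_p$ lies in $\M_p$ and obeys the same bound. If
$1<p<\infty$, then $\chi_\Pi\in\M_p$ for every box $\Pi$.

{\rm(ii)} If $1<p<\infty$, $s>\sigma$ and $K=\{1/2\le|\xi|\le2\}$, then
$\|\mu\|_{\M_p}\lesssim\sup_{t>0}\|\mu(t\cdot)\|_{C^s(K)}$.

{\rm(iii)} If $s>d/2$ and $\supp F\subset B_1$, then
$\|F\|_W\lesssim\|F\|_{C^s}$. For arbitrary $F$ and $X>0$,
\begin{equation}\label{bern}
\|F\|_W\le C_d\sum_{[\beta]\le d}X^{d/2-[\beta]}\|D^\beta F\|_2 .
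\end{equation}

{\rm(iv)} Let $F\in W$ near $\xi_0$. Then
$\|(F-F(\xi_0))\eta_\delta(\cdot-\xi_0)\|_W\to0$ as $\delta\to0$. If
$F(\xi_0)\ne0$, then $1/F\in W$ near $\xi_0$.

{\rm(v)} Let $1<p<\infty$, $\theta=2\sigma/d$, and let $\mu_\zeta$ be a finite
sum of terms $c^\zeta F$ with $c>0$, $F\in W$. Suppose that
$\|\mu_\zeta\|_\infty\le1$ for $\re\zeta=0$, and $\|\mu_\zeta\h a\|_W\le1$ for
$\re\zeta=1$ and all atoms $a$. Then $\|\mu_\theta\|_{\M_p}\le C_{p,d}$.
\end{lem}

If $\mu\in\M_p$ is supported in $B_{1/8}$, then its periodization is the symbol
of $R\mu(D)T$, and so lies in $\M_p$. By a partition of unity, \emph{a periodic
function that belongs to $\M_p$ near every point belongs to $\M_p$}. Note also
that $\|\tau_\delta\|_{\M_1}=\sum_k\delta^d|\check\eta(\delta k)|$ is bounded
uniformly in $\delta$.

\begin{lem}\label{mod}
Let $f,u\in L_p$, $\supp\h u\subset B_{1/2}$, and $a\in\ell_p$. Then
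$$
|f|_n+\|f-Pf\|_p\lesssim\omega(f),\qquad \omega(u)\lesssim|u|_n,\qquad
\|a-\tau_\delta(D)a\|_p\le C_\delta|a|_n .
$$
\end{lem}

{\bf Proof.} Put $\|f\|_{\dot W_p^n}=\sum_{[\alpha]=n}\|D^\alpha f\|_p$. The
quantity $|f|_n+\|f-Pf\|_p$ is at most $C\|f\|_p$ and, by Taylor's formula, at
most $C\|f\|_{\dot W^n_p}$. So the first inequality follows from the
equivalence $\omega(f)\asymp\inf_v(\|f-v\|_p+\|v\|_{\dot W_p^n})$,
see~\cite[Ch.~5, \S4]{BS}. Next,
$\omega(u)\lesssim\|u\|_{\dot W_p^n}\lesssim|u|_n$, because $\xi_\nu/z_\nu$ is
smooth in a neighbourhood of $B_{1/2}$. The last inequality holds because
$(1-\tau_\delta)/\sum_\nu|z_\nu|^{2n}$ is smooth and periodic.~$\Diamond$

\medskip

For any $p$-pair, $\Lambda:=AS$ is a bounded convolution on $\ell_p$. Its
symbol is the function~\eqref{lam}, so $\lambda\in\M_p$. The next statement
shows why $\lambda$ governs the error. The argument appears
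in~\cite[Section~3.2]{K26} for operators that act on their range as a Steklov
mean. The point here is that $Q$ always acts on its range as $\lambda(D)$.

\begin{prop}\label{exact}
For every $p$-pair and every $f\in L_p$,
$$
\|f-Qf\|_p\asymp\inf_{a\in\ell_p}\|f-Sa\|_p+\|f-\lambda(D)f\|_p .
$$
\end{prop}

{\bf Proof.} We have $QSa=S\Lambda a=\lambda(D)Sa$. Hence
$\|Qf-\lambda(D)f\|_p\lesssim\inf_a\|f-Sa\|_p\le\|f-Qf\|_p$, and it remains to
use the triangle inequality.~$\Diamond$

\medskip

Our criteria involve three conditions, each required for all $a\in\ell_p$:
$$
(\mathrm{SF}_n)\ \ \omega(Sa)\lesssim|a|_n,\qquad
(\mathrm U_n)\ \ \|a-\Lambda a\|_p\lesssim|a|_n,\qquad
(\mathrm L_n)\ \ |a|_n\lesssim\|a-\Lambda a\|_p .
$$
The first is a substitute for the Strang--Fix conditions. It is automatic in
the setting of~\cite{KS}.

\begin{lem}\label{SFlem}
Let $\phi\in\RR_p$, and suppose that
\begin{equation}\label{supp}
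\supp\h\phi\ \text{ is compact and does not meet }\ \zd\setminus\{0\}.
\end{equation}
Then \SF{} holds for every $n$.
\end{lem}

{\bf Proof.} For small fixed $\delta$, the Fourier transform of
$u=S\tau_\delta(D)a$ is supported in $B_\delta$. By Lemma~\ref{mod},
$\omega(Sa)\lesssim\|a-\tau_\delta(D)a\|_p+|u|_n\lesssim|a|_n$.~$\Diamond$

\medskip

Let us describe $\lambda$ for a regular pair. If $\h\phi$ or $\h{\w\phi}$ has
compact support, then Parseval's formula gives
\begin{equation}\label{per}
\lambda(\xi)=\sum_{l\in\zd}\h\phi(\xi+l)\overline{\h{\w\phi}(\xi+l)} .
\end{equation}
If $\phi\in\LL_p$ and $\w\phi\in\LL_q$, as is always the case for $p=1,\infty$,
then $\sum|\lambda_k|<\infty$ by H\"older's inequality. So $\lambda\in W$ near
every point. Otherwise $1<p<\infty$ and one of the two functions is in $\B$.
Since a function from $C^d(\Pi)$ extends to an element of $W$, we then have
$\h\phi\overline{\h{\w\phi}}=\chi_\Pi F$ with a box $\Pi$ and $F\in W$.
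By~\eqref{per}, $\rd$ splits into a locally finite family of boxes, on each of
which $\lambda$ agrees a.e.\ with an element of $W$.

\section{Auxiliary results}

The following inequality is the source of the exponent $s_0$. In Step~3 of its
proof we adapt the treatment of strongly singular multipliers by Fefferman and
Stein~\cite{FS} and Miyachi~\cite{Mi}.

\begin{lem}\label{key}
Let $1<p<\infty$, $\sigma>n$ and $s=s_0$. Let
$\Theta\in C^\infty(\rd\setminus\{0\})$ be homogeneous of degree $-n$. If
$h\in W\cap C^s$ and $D^\beta h(0)=0$ for $[\beta]<s$, then
$$
\|\Theta h\|_{\M_p}\le C\,\|h\|_W^{1-n/s}\,\|h\|_{\dot C^s}^{n/s},
$$
where $C$ does not depend on $h$.
\end{lem}

{\bf Proof.} Here $s=nd/(d+2n-2\sigma)$ and $n<s<\sigma<d/2$. The numbers
$\theta=2\sigma/d$ and $\gamma=1-2s/d$ lie in $(0,1)$ and satisfy
\begin{equation}\label{exp}
\gamma n=s(1-\theta),\qquad \gamma(\sigma-n)=\sigma-s .
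\end{equation}
Both sides of the inequality scale in the same way under
$h\mapsto ch(t\cdot)$. So we may assume that $\|h\|_W=\|h\|_{\dot C^s}=1$, and
then $|h(\xi)|\lesssim|\xi|^s$.

For $k\ge0$, define $H_k$ by $\check H_k=\eta(2^{-k}\cdot)\check h$. Put
$h_0=H_0$ and $h_k=H_k-H_{k-1}$. We have
$H_k(\xi)=\int h(\xi-2^{-k}y)\h\eta(y)\,dy$, and all moments of $\h\eta$ of
positive order vanish. Hence $\|h-H_k\|_\infty\lesssim2^{-ks}$. Since
$\check h_k=\psi(2^{-k}\cdot)\check h$ for $k\ge1$, this and Bernstein's
inequality give
\begin{equation}\label{hk}
\sum_k\|h_k\|_W\lesssim1,\qquad
\|D^\beta h_k\|_\infty\le C_\beta\,2^{k([\beta]-s)} .
\end{equation}
Put $r_k=2^{-\lfloor\gamma k\rfloor}\ge2^{-k}$. For $\xi\ne0$, write
$\Theta h=I_1+I_2+I_3$, where
$$
I_1=\Theta\sum_kh_k\eta_{2^{-k}},\qquad
I_2=\Theta\sum_kh_k(1-\eta_{r_k}),\qquad
I_3=\Theta\sum_kh_k(\eta_{r_k}-\eta_{2^{-k}}).
$$

\emph{Step 1.} Summation by parts gives
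$I_1=\sum_k\Theta H_k\psi(2^k\cdot)$. Since
$$
H_k(2^{-k}\xi)=\int h(2^{-k}y)\,\h\eta(\xi-y)\,dy
\quad\text{and}\quad |h(2^{-k}y)|\lesssim2^{-ks}|y|^s,
$$
each derivative of $H_k(2^{-k}\cdot)$ is $O(2^{-ks})$ on $B_1$. By
Lemma~\ref{facts}(iii), $\|I_1\|_W\lesssim\sum_k2^{k(n-s)}<\infty$.

In the next two steps it suffices, by Lemma~\ref{facts}(i), to obtain uniform
bounds for finite sums over $k$.

\emph{Step 2.} The function $w=\Theta(1-\eta)$ belongs to $W$, by a dyadic
decomposition and Lemma~\ref{facts}(iii). Also,
$$
\sum_k|w(\xi/r_k)|\lesssim\sum_{k:\,r_k\le2|\xi|}(r_k/|\xi|)^n\lesssim1 .
$$
By~\eqref{exp}, the numbers $c_k=r_k^{-n}2^{-ks(1-\theta)}$ are bounded. Put
$$
\mu_\zeta=\sum_kc_k\,2^{ks(1-\zeta)}h_k\,w(\cdot/r_k),
$$
so that $\mu_\theta=I_2$. By~\eqref{hk}, $\|\mu_\zeta\|_\infty\lesssim1$ for
$\re\zeta=0$ and $\|\mu_\zeta\|_W\lesssim1$ for $\re\zeta=1$. Thus
$\|I_2\|_{\M_p}\lesssim1$ by Lemma~\ref{facts}(v).

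\emph{Step 3.} We have $I_3=\sum_{\nu\ge0}J_\nu$, where, with
$t_k=2^{-\nu}r_k$,
$$
J_\nu=\sum_{k:\,t_k>2^{-k}}2^{-ks}t_k^{-n}u_k,\qquad
u_k=2^{ks}h_k\cdot(\Theta\psi)(\cdot/t_k).
$$
Fix $\nu$ and consider only those $k$ for which $N_k:=2^kt_k>1$. The constants
below do not depend on $\nu$. The function $u_k$ is supported in
$\{t_k/4\le|\xi|\le t_k\}$, and these annuli have bounded overlap.
By~\eqref{hk}, $\|D^\beta u_k\|_\infty\le C_\beta2^{k[\beta]}$.
By~\eqref{exp},
$$
2^{-ks}t_k^{-n}N_k^\sigma
=2^{-\nu(\sigma-n)}\,2^{k(\sigma-s)}r_k^{\sigma-n}
=2^{-\nu(\sigma-n)}c_k'
$$
with bounded $c_k'$. Therefore
$$
J_\nu=2^{-\nu(\sigma-n)}\mu_\theta,\qquad\text{where now}\quad
\mu_\zeta=\sum_kc_k'N_k^{-\zeta d/2}u_k .
$$
Clearly, $\|\mu_\zeta\|_\infty\lesssim1$ for $\re\zeta=0$.

Let $\re\zeta=1$, and let $a$ be an atom supported in $B_\varrho$. For
$[\beta]\le d$,
$$
\|D^\beta\h a\|_2\lesssim\varrho^{[\beta]-d/2},\qquad
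\|D^\beta\h a\|_\infty\lesssim\varrho^{[\beta]},\qquad
|\h a(\xi)|\lesssim\varrho|\xi| .
$$
Let $\mu'$ be the sum of the terms of $\mu_\zeta$ with $2^k<\varrho$. Then
$\|D^\beta\mu'\|_\infty\lesssim\varrho^{[\beta]}$, and~\eqref{bern} with
$X=\varrho$ yields $\|\mu'\h a\|_W\lesssim1$.

Now let $2^k\ge\varrho$. Since $2^{-k}<t_k$, we have
$|D^\beta\h a|\lesssim2^{k[\beta]}t_k\varrho$ on $\supp u_k$ for all
$[\beta]\le d$. By the Leibniz rule,
$$
\|D^\beta(u_k\h a)\|_2\lesssim
2^{k[\beta]}\min\{\varrho^{-d/2},\ t_k^{d/2}\,t_k\varrho\}.
$$
Applying~\eqref{bern} with $X=2^k$, we obtain
$$
N_k^{-d/2}\|u_k\h a\|_W\lesssim\min\{(t_k\varrho)^{-d/2},\ t_k\varrho\}.
$$
The sum of the right-hand sides over $k$ is bounded, because
$t_k\asymp2^{-\nu-\gamma k}$. Thus $\|\mu_\zeta\h a\|_W\lesssim1$.
Lemma~\ref{facts}(v) gives $\|J_\nu\|_{\M_p}\lesssim2^{-\nu(\sigma-n)}$, and
summation over $\nu$ completes the proof.~$\Diamond$

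\begin{lem}\label{div}
Let $s$ be admissible, let $g\in W\cap C^s$ near the origin, and let
$g(\xi)=O(|\xi|^n)$.

{\rm(i)} Near the origin, $g=\sum_{[\alpha]=n}\xi^\alpha\mu_\alpha$ with
$\mu_\alpha\in\M_p$.

{\rm(ii)} Suppose also that $|g(\xi)|\gtrsim|\xi|^n$ near the origin, and that
$1<p<\infty$ or $d=1$. Then $\xi^\alpha/g\in\M_p$ near the origin for
$[\alpha]=n$.
\end{lem}

{\bf Proof.} Put $\Theta_\alpha=\frac{n!}{\alpha!}\xi^\alpha|\xi|^{-2n}$, so
that $\sum_{[\alpha]=n}\xi^\alpha\Theta_\alpha=1$.

First let $1<p<\infty$ and $\sigma\le n$. Then $s\ge n$ and $s>\sigma$. By
Taylor's formula, the functions $t^{-n}g(t\cdot)$ are bounded in $C^s(K)$ for
small $t$. In case (ii), so are their reciprocals. Hence, for small $\delta$,
Lemma~\ref{facts}(ii) applies to $\mu_\alpha=\eta_\delta\Theta_\alpha g$ and,
in case (ii), to $\eta_\delta\xi^\alpha/g$.

In the remaining cases $s>n$. Either $p\in\{1,\infty\}$ and $s>d/2$, or
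$1<p<\infty$ and $\sigma>n$. In the latter case we may assume that $s=s_0$. Let
$G$ be the homogeneous Taylor term of $g$ of degree $n$. We claim that
\begin{equation}\label{small}
\lim_{\delta\to0}\|\eta_\delta\Theta\,(g-G)\|_{\M_p}=0
\end{equation}
for every $\Theta\in C^\infty(\rd\setminus\{0\})$ homogeneous of degree $-n$.

Write $g-G=G_1+h$, where $G_1$ is the sum of the Taylor terms with degrees in
$(n,s]$. Then $\|h(t\cdot)\|_{C^s(B_1)}\lesssim t^s$ for small $t$. If a
function $F$ satisfies $\|F(t\cdot)\|_{C^r(B_1)}\lesssim t^{n+\kappa}$ with
$r>d/2$ and $\kappa>0$, then Lemma~\ref{facts}(iii) gives
$$
\|\eta_\delta\Theta F\|_W\le\sum_{t=2^{-k}\delta,\ k\ge0}
t^{-n}\|\psi\,\Theta\,F(t\cdot)\|_W\lesssim\delta^\kappa .
$$
This applies to $G_1$, and to $h$ if $p=1,\infty$. If $1<p<\infty$, then
$\|\eta_\delta h\|_{\dot C^s}\lesssim1$, while $\|\eta_\delta h\|_W\to0$ by
Lemma~\ref{facts}(iv). So $\|\eta_\delta\Theta h\|_{\M_p}\to0$ by
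Lemma~\ref{key}. This proves~\eqref{small}.

Part (i) now follows from
$g=G+\sum_\alpha\xi^\alpha\Theta_\alpha(g-G)$. In case (ii), $G$ has no zeros
outside the origin, and we take $\Theta=1/G$. For small $\delta$, the function
$1+\eta_\delta(g-G)/G$ is invertible in $\M_p$ by~\eqref{small}, and it equals
$g/G$ near the origin. Finally, $\xi^\alpha/G\in\M_p$. Indeed, this function is
constant if $d=1$, and Lemma~\ref{facts}(ii) applies to it if
$1<p<\infty$.~$\Diamond$

\begin{lem}\label{reg}
Let $(\phi,\w\phi)$ be a regular $p$-pair.

{\rm(i)} \UU{} implies that $|1-\lambda(\xi)|\lesssim|\xi|^n$ a.e.\ on $\td$.

{\rm(ii)} \LO{} holds if and only if $|1-\lambda(\xi)|\gtrsim|\xi|^n$ a.e.\ on
$\td$ and $\xi^\alpha/(1-\lambda)\in\M_p$ near the origin for all $[\alpha]=n$.

{\rm(iii)} \UU{} and \LO{} together imply~\eqref{ell}.

{\rm(iv)} Let $\lambda\in W\cap C^s$ near the origin, where $s$ is admissible.
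Then the relation $1-\lambda(\xi)=O(|\xi|^n)$ implies \UU, and~\eqref{ell}
implies \LO.
\end{lem}

{\bf Proof.} For almost every $\xi_0\in\td$ we have $\lambda\in W$ near
$\xi_0$. Let $\h{f_\delta}=\eta_\delta(\cdot-\xi_0)$. By
Lemma~\ref{facts}(iv), $\|\mu(D)f_\delta\|_p/\|f_\delta\|_p\to|\mu(\xi_0)|$ for
$\mu=1-\lambda$ and for $\mu=z^\alpha$. Since \UU{} and \LO{} pass to $L_p$, we
obtain (i) and the necessity of the lower bound in (ii).

Assume this lower bound. Then $1/(1-\lambda)\in\M_p$ near every point outside
$\zd$. To see this, apply Lemma~\ref{facts}(iv) to $1-\lambda$, separately on
each of the boxes described at the end of Section~3 if necessary, and use
Lemma~\ref{facts}(i). Since $z_\nu/\xi_\nu$ is smooth and nonzero near the
origin, the second condition in (ii) is now equivalent to
\begin{equation}\label{inv}
z^\alpha/(1-\lambda)\in\M_p,\qquad[\alpha]=n .
\end{equation}
Clearly, \eqref{inv} implies \LO. Conversely, apply \LO{} to
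$a=\frac{1-\tau_\delta}{1-\lambda}(D)b$, $b\in\ell_p$. It shows that the
functions $(1-\tau_\delta)z^\alpha/(1-\lambda)$ are bounded in $\M_p$. Letting
$\delta\to0$, we get~\eqref{inv}. This proves (ii).

In (iii), the relation $|1-\lambda|\asymp|\xi|^n$ follows from (i) and (ii).
Suppose that $p\in\{1,\infty\}$ and $d\ge2$. Then $\lambda$ is continuous, and
by~\eqref{inv} the function $z_1^n/(1-\lambda)$ has a limit at the origin. But
it vanishes on the $\xi_2$-axis and is bounded away from zero on the
$\xi_1$-axis, a contradiction. (This obstruction is familiar from~\cite{dLM}.)

To prove (iv), apply Lemma~\ref{div} to $g=1-\lambda$. After multiplication by
$\eta_\delta$ and periodization, its first part gives
$\tau_\delta(1-\lambda)=\sum_{[\alpha]=n}z^\alpha\mu'_\alpha$ with periodic
$\mu'_\alpha\in\M_p$. Together with the last inequality of Lemma~\ref{mod},
this yields \UU. Its second part and (ii) yield \LO.~$\Diamond$

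\section{Main results}

We start with the criterion for arbitrary generators.

\begin{theo}\label{crit}
Let $1\le p\le\infty$, and let $(\phi,\w\phi)$ be any $p$-pair.

{\rm(i)} Estimate~\eqref{D} holds for all $f\in L_p$ if and only if \SF{} and
\UU{} hold.

{\rm(ii)} Estimate~\eqref{T} holds for all $f\in L_p$ if and only if \SF, \UU{}
and \LO{} hold.
\end{theo}

{\bf Proof.} The operators $\Phi=RS$ and $\Psi=AT$ are bounded convolutions on
$\ell_p$, so they commute. By~\eqref{TR},
$$
\Gamma:=\Phi\Psi=\Psi\Phi=APS .
$$
All of the operators $A,S,R,T$ commute with integer shifts, and hence are
bounded with respect to $|\cdot|_n$. We use this and Lemma~\ref{mod} without
further mention. If \SF{} holds, then
$$
\|\Lambda a-\Gamma a\|_p=\|A(I-P)Sa\|_p\lesssim\omega(Sa)\lesssim|a|_n .
$$
So, under \SF, condition \UU{} is equivalent to
\begin{equation}\label{gam}
\|a-\Gamma a\|_p\lesssim|a|_n,\qquad a\in\ell_p .
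\end{equation}

Assume \SF{} and~\eqref{gam}. Let $f\in L_p$, $b=Rf$ and $u=Pf=Tb$. Then
$|b|_n\lesssim\omega(f)$, $Qu=S\Psi b$, and $PQu=TRS\Psi b=T\Gamma b$. Hence
$$
f-Qf=(I-Q)(f-Pf)+T(b-\Gamma b)-(I-P)S\Psi b .
$$
Up to constants, the norms of the three terms are at most $\omega(f)$, $|b|_n$
and $\omega(S\Psi b)\lesssim|b|_n$, respectively. This proves~\eqref{D}.

Conversely, assume~\eqref{D} and apply it to $f=Tb$. Since
$\omega(Tb)\lesssim|b|_n$, we get
\begin{equation}\label{nec}
\|Tb-S\Psi b\|_p\lesssim|b|_n,\qquad\text{and so}\qquad
\omega(S\Psi b)\lesssim|b|_n .
\end{equation}
Applying $R$ and using~\eqref{TR}, we obtain
$\|\tau_{1/4}(D)b-\Gamma b\|_p\lesssim|b|_n$, which implies~\eqref{gam}. Now
write $Sa=S(a-\Gamma a)+S\Psi(\Phi a)$. By~\eqref{gam} and~\eqref{nec},
$\omega(Sa)\lesssim|a|_n+|\Phi a|_n\lesssim|a|_n$. Thus \SF{} holds, and hence
so does \UU. This proves (i).

If \SF{} and \LO{} hold, then
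$$
\omega(Qf)\lesssim|Af|_n\lesssim\|Af-\Lambda Af\|_p=\|A(f-Qf)\|_p
\lesssim\|f-Qf\|_p ,
$$
whence $\omega(f)\lesssim\|f-Qf\|_p$. (This step is a discrete form of an
argument in~\cite[Section~3.2]{K26}.) Conversely, the lower estimate
in~\eqref{T} for $f=Sa$ gives
$$
|\Lambda a|_n\lesssim|Sa|_n\lesssim\omega(Sa)\lesssim\|S(a-\Lambda a)\|_p
\lesssim\|a-\Lambda a\|_p .
$$
Since $|a|_n\le|\Lambda a|_n+C\|a-\Lambda a\|_p$, we obtain \LO. Together with
(i), this proves (ii).~$\Diamond$

\medskip

For $1<p<\infty$, the criterion can be written in terms of multipliers. Put
$\rho=(\sum_\nu|z_\nu|^2)^{1/2}$.

\begin{coro}\label{mult}
Let $1<p<\infty$, and let $(\phi,\w\phi)$ be any $p$-pair. Then~\eqref{D} holds
if and only if
$$
(1-\lambda)/\rho^n\in\M_p\qquad\text{and}\qquad
\phi-P\phi=\rho^n(D)\phi_1\ \text{ for some }\ \phi_1\in\RR_p .
$$
The second condition is automatic under~\eqref{supp}. For a regular pair,
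\eqref{T} holds if and only if, in addition, $\rho^n/(1-\lambda)\in\M_p$.
\end{coro}

{\bf Proof.} By Lemma~\ref{facts}(ii), the functions $z^\alpha/\rho^n$,
$[\alpha]=n$, and their conjugates lie in $\M_p$. Since
$\rho^n=\sum_{[\alpha]=n}\frac{n!}{\alpha!}\overline{(z^\alpha/\rho^n)}z^\alpha$,
we have $|a|_n\asymp\|\rho^n(D)a\|_p$. The range of $\rho^n(D)$ is dense in
$\ell_p$. Indeed, it contains $b-\tau_\delta(D)b$, and
$\|\tau_\delta(D)b\|_p=O(\delta^{d/q})$ for finitely supported $b$.

Consequently, a shift-invariant operator $X$ defined on $\ell_p$ satisfies
$\|Xa\|_p\lesssim|a|_n$ if and only if $X=Y\rho^n(D)$ with $Y$ bounded and
shift-invariant. Take $X=I-\Lambda$ and $X=(I-P)S$. For the latter, the
inequality is equivalent to \SF, because $\omega(PSa)\lesssim|a|_n$, and $Y$ is
the synthesis operator of some $\phi_1\in\RR_p$. It remains to use
Theorem~\ref{crit}, Lemma~\ref{SFlem} and, for the last
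assertion,~\eqref{inv}.~$\Diamond$

\medskip

We now come to the main result. It contains Theorems~17 and~17$'$
of~\cite{KS}.

\begin{theo}\label{main}
Let $1\le p\le\infty$, and let $(\phi,\w\phi)$ be a regular $p$-pair
satisfying~\eqref{supp}. Suppose that $\h\phi\overline{\h{\w\phi}}\in C^s$ near
the origin, where $s$ is admissible. Then

{\rm(i)} estimates~\eqref{iso} and~\eqref{D} hold for all $f\in L_p$ if and
only if~\eqref{comp} holds;

{\rm(ii)} estimate~\eqref{T} holds for all $f\in L_p$ if and only
if~\eqref{ell} holds.
\end{theo}

{\bf Proof.} Condition \SF{} holds by Lemma~\ref{SFlem}. By~\eqref{supp}
and~\eqref{per}, $\lambda=\h\phi\overline{\h{\w\phi}}$ near the origin. In both
parts, necessity follows from Theorem~\ref{crit} and Lemma~\ref{reg}(i),~(iii).

For sufficiency, recall that $\h\phi\overline{\h{\w\phi}}$ equals $F$ or
$\chi_\Pi F$ with $F\in W$. Under~\eqref{comp} or~\eqref{ell} it tends to $1$
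at the origin, so in the second case the origin is an interior point of $\Pi$.
Thus $\lambda\in W\cap C^s$ near the origin, and we apply Lemma~\ref{reg}(iv)
and Theorem~\ref{crit}.~$\Diamond$

\medskip

For $p=2$, Corollary~\ref{mult} shows that the smoothness assumption can be
dropped. For all other $p$, the range of $s$ cannot be enlarged.

\begin{theo}\label{sharp}
Let $p\ne2$, and let $s>0$ be not admissible. Then there are band-limited
$\phi,\w\phi\in\LL_\infty$ with $\h\phi\in C^\infty$,
$\supp\h\phi\subset B_{1/2}$ and $\h{\w\phi}\in C^s(\rd)$ such
that~\eqref{comp} holds but~\eqref{iso} fails.
\end{theo}

{\bf Proof.} We take $\h\phi=\eta_{1/2}$ and
$\overline{\h{\w\phi}}=\eta_{1/2}-g$, where
\begin{equation}\label{g}
g\in W\cap C^s,\qquad\supp g\subset B_{1/4},\qquad g(\xi)=O(|\xi|^n).
\end{equation}
Both functions are integrable and band-limited, and so belong to $\LL_\infty$.
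On $B_{1/4}$ we have $1-\lambda=1-\h\phi\overline{\h{\w\phi}}=g$.
If~\eqref{iso} holds, then \UU{} gives
\begin{equation}\label{test}
\|g(D)u\|_p\lesssim\|u\|_{\dot W_p^n}\qquad\text{whenever}\quad
\h u\in C^\infty,\ \ \supp\h u\subset B_{1/4}.
\end{equation}
We shall find $g$ that satisfies~\eqref{g} and violates~\eqref{test}.

Put $r=\min\{p,q\}<2$ and $K_0=\{1/4\le|\xi|\le1\}$, so that
$\sigma=d/r-d/2$. It suffices to find functions $v\in C^\infty$ supported in
$K_0$ and numbers $t>0$ such that, along a sequence,
\begin{equation}\label{vt}
t\to0,\qquad\|v\|_\infty+t^{n-s}\|v\|_{C^s}+t^n\|v\|_W=O(1),\qquad
\|\check v\|_r\to\infty .
\end{equation}
Indeed, select pairs $(v_k,t_k)$ with $t_1\le1/8$, $t_{k+1}\le t_k/100$ and
$\|\check v_k\|_r\ge4^k$. Then $g=\sum_k2^{-k}t_k^nv_k(\cdot/t_k)$
satisfies~\eqref{g}. Let $\psi_1\in C^\infty$ equal $1$ on $K_0$ and vanish
outside $\{1/8\le|\xi|\le2\}$. For $u=\psi_1(D/t_k)f$, where $f$ is a Schwartz
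function, \eqref{test} would give $\|v_k\|_{\M_p}\lesssim2^k$. Since
$\M_p=\M_r$, this would imply
$\|\check v_k\|_r=\|v_k(D)\check\psi_1\|_r\lesssim2^k$, a contradiction.

We use the classical functions $E_N(\xi)=\psi(\xi)e^{iN|\xi|^2}$, $N\ge1$.
They satisfy
$$
\|E_N\|_{C^s}\lesssim N^s,\quad\|E_N\|_W\lesssim N^{d/2},\quad
\|\check E_N\|_\infty\lesssim N^{-d/2},\quad\|\check E_N\|_r\gtrsim N^\sigma .
$$
The first bound is clear, and the second is~\eqref{bern} with $X=N$. The third
holds because $\check E_N$ is the convolution of $\check\psi$ with a function
of modulus $cN^{-d/2}$. The fourth follows from
$\|\psi\|_2^2\le\|\check E_N\|_\infty^{2-r}\|\check E_N\|_r^r$. By
Definition~\ref{adm}, there are four cases to consider.

\emph{Case 1: $s<n$.} Take $v=E_N$ and $t$ small enough in terms of $N$.

\emph{Case 2: $n\le s<s_0$.} Here $s<s_0=nd/(d+2n-2\sigma)\le d/2$. Take
$$
t=N^{1-d/(2s)},\qquad v=t^{s-n}N^{-s}E_N .
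$$
Then $t^n\|v\|_W\lesssim t^sN^{d/2-s}=1$ and
$\|\check v\|_r\gtrsim N^{\frac{nd}2(\frac1s-\frac1{s_0})}$. So~\eqref{vt}
holds as $N\to\infty$.

\emph{Case 3: $s=\sigma=n$, or $s=\sigma>n$ and $r=1$.} For large $J$, choose
at least $cJ^d$ disjoint balls $y_\nu+B_{1/J}$ in $K_0$, and put
$$
V=\sum_\nu V_\nu,\qquad
V_\nu=(JN_\nu)^{-\sigma}E_{N_\nu}\big(J(\cdot-y_\nu)\big).
$$
The supports are disjoint, so $\|V\|_{C^\sigma}\lesssim1$ uniformly in $J$ and
$N_\nu$. Moreover, $\|\check V_\nu\|_r\gtrsim J^{-\sigma-d+d/r}=J^{-d/2}$,
while $\|\check V_\nu\|_\infty\to0$ as $N_\nu\to\infty$. Choose the $N_\nu$
successively, so that $\check V_\nu$ is negligible on a ball carrying almost
all of the $L_r$-norm of the preceding terms. We then have
$$
\|\check V\|_r^r\ge\frac12\sum_\nu\|\check V_\nu\|_r^r\gtrsim J^{d(1-r/2)}
\to\infty .
$$
If $s=n$, take $v=V$ and $t$ small enough in terms of $V$. If $s>n$ and $r=1$,
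take $t=\|V\|_W^{-1/s}$ and $v=t^{s-n}V$, so that $\|v\|_W=t^{-n}$. In both
cases~\eqref{vt} holds as $J\to\infty$.

\emph{Case 4: $s=n$ and $r=1$.} Here we define $g$ directly:
$$
g(\xi)=\eta_{1/4}(\xi)\,\xi_1^nF(\xi_1),\qquad
F(y)=\frac{\operatorname{sign}y}{\log(1/|y|)} .
$$
The function $y^nF(y)$ is in $C^n[-\frac12,\frac12]$, so it extends to an
element of $W(\R)$. Hence~\eqref{g} holds. Suppose that~\eqref{test} is true.
Apply it to $u(x)=u_1(x_1)u_2(\varepsilon x_2,\dots,\varepsilon x_d)$, where
$u_1$ and $u_2\ne0$ are band-limited Schwartz functions and
$\supp\h u_1\subset[-\frac1{10},\frac1{10}]$. Letting $\varepsilon\to0$, we get
$$
\|F(D)u_1^{(n)}\|_{L_p(\R)}\lesssim\|u_1^{(n)}\|_{L_p(\R)} .
$$
Thus, with the univariate $\eta$, the functions
$F\cdot(\eta_{1/10}-\eta_\delta)$ are bounded in $\M_1(\R)$, and so
$F\eta_{1/10}\in\M_1(\R)$. But for $\mu\in\M_1(\R)$ the integrals
$\int_\delta^1(\mu(y)-\mu(-y))\,dy/y$ are bounded, since the sine integral is
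bounded. For $\mu=F\eta_{1/10}$ they tend to infinity, a
contradiction.~$\Diamond$

\section{Special cases}

I. Let $\sinc x=\prod_\nu\frac{\sin\pi x_\nu}{\pi x_\nu}$. For the series
below, \cite[Proposition~19]{KS} bounds the error by $\omega_1$, and by
$\omega_2$ if $U$ is symmetric. Two-sided estimates for symmetric averages can
be found in~\cite{KP,K26}. We determine the exact order for every $U$.

\begin{prop}
Let $1<p<\infty$, and let $U\subset\rd$ be a bounded measurable set of positive
measure with barycentre $b$. Then, for all $f\in L_p$,
\begin{multline*}
\bigg\|f-\sum_{k\in\zd}\frac1{\mes U}\int_Uf\big(M^{-j}(k+t)\big)\,dt\;
\sinc(M^j\cdot-k)\bigg\|_p\\
\asymp\|\Delta_{M^{-j}b}f\|_p+\Omega_2(f,M^{-j})_p .
\end{multline*}
\end{prop}

{\bf Proof.} Let $j=0$, $n=2$, $\phi=\sinc$ and $\w\phi=\chi_U/\mes U$. On
$\td$,
$$
g(\xi):=1-\lambda(\xi)=\frac1{\mes U}\int_U\big(1-e^{2\pi i(x,\xi)}\big)\,dx
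=-2\pi i(b,\xi)+O(|\xi|^2),
$$
and $\re g(\xi)=\frac2{\mes U}\int_U\sin^2\pi(x,\xi)\,dx\asymp|\xi|^2$.

The function $Qf$ does not change if $U$ and $f$ are replaced by $U-b$ and
$f(\cdot+b)$. Therefore Theorem~\ref{main}(i) gives
$\|f(\cdot+b)-Qf\|_p\lesssim\omega_2(f,1)_p$. By the triangle inequality, it
remains to show that $\omega_2(f,1)_p\lesssim\|f-Qf\|_p$. As in the proof of
Theorem~\ref{crit}(ii), this follows from $(\mathrm{SF}_2)$ and
$(\mathrm L_2)$. The first holds by Lemma~\ref{SFlem}.

Rotate the coordinates so that $b$ lies on the first axis. Near the origin, for
every $\beta$,
$$
|\xi^\beta D^\beta g(\xi)|\lesssim|b||\xi_1|+|\xi|^2\lesssim|g(\xi)| .
$$
So, for small $\delta$ and $[\alpha]=2$, the function
$\mu=\eta_\delta\xi^\alpha/g$ satisfies $|\xi^\beta D^\beta\mu|\le C_\beta$ for
all $\beta$. By the Marcinkiewicz multiplier theorem~\cite{Gr}, this implies
$\mu\in\M_p$. Lemma~\ref{reg}(ii) now gives $(\mathrm L_2)$.~$\Diamond$

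\medskip

For $U=[0,1]^d$, Theorem~\ref{main}(ii) shows that the error is equivalent to
the first modulus if $d=1$. If $d\ge2$, it is equivalent to none of the moduli
$\Omega_n$.

\bigskip

II. The criterion~\eqref{ell} also applies to compactly supported generators.

\begin{prop}
Let $1\le p\le\infty$, let $\phi\in L_p$ and $\w\phi\in L_q$ have compact
supports, and let $Q_0$ reproduce the polynomials of degree less than $n$.
Then~\eqref{T} holds if and only if~\eqref{ell} holds.
\end{prop}

{\bf Proof.} Jia's theorem quoted in the introduction gives~\eqref{D} for
$j=0$. So \SF{} and \UU{} hold by Theorem~\ref{crit}(i). Since $\lambda$ is a
trigonometric polynomial, Lemma~\ref{reg}(iii),~(iv) shows that \LO{} is
equivalent to~\eqref{ell}.~$\Diamond$

\medskip

\textbf{Example 1.} Let $d=1$ and $\w\phi=\chi_{[0,1]}$. Let $\phi\ge0$ be even
and compactly supported, with $\sum_k\phi(\cdot-k)=1$; any central $B$-spline
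will do. Then $\lambda_k=\lambda_{-1-k}\ge0$ and $\sum\lambda_k=1$, so
$\lambda'(0)=\pi i$. If $\lambda(\xi)=1$ and $\lambda_k>0$, then $k\xi$ and
$(k+1)\xi$ are integers, and hence so is $\xi$. Therefore
$$
\|f-Q_jf\|_p\asymp\omega_1(f,|M|^{-j})_p,\qquad1\le p\le\infty .
$$

\bigskip

III. Theorem~\ref{crit} also applies when $\h\phi$ is not smooth.

\medskip

\textbf{Example 2.} Let $d=1$, $\phi=\sinc^2$ and $\w\phi=\chi_{[-1/2,1/2]}$.
Then $\h\phi(\xi)=(1-|\xi|)_+$, and~\eqref{per} gives
$1-\lambda(\xi)=|\xi|+O(\xi^2)$. By Lemma~\ref{reg}(i), estimate~\eqref{iso}
with $n=2$ fails for every $p$. For $p=1,\infty$ it fails even with $n=1$.
Indeed, applying $(\mathrm U_1)$ to $a=\frac{1-\tau_\delta}{z_1}(D)b$ and
letting $\delta\to0$, we would get $(1-\lambda)/z_1\in\M_1$, whereas this
function has a jump at the origin. Thus the extension to $\sinc^2$ suggested
in~\cite[Remark~21]{KS} does not hold in these cases.

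\begin{thebibliography}{99}

\bibitem{BBSV} {\sc C. Bardaro, P.\,L. Butzer, R.\,L. Stens, G. Vinti},
Kantorovich-type generalized sampling series in the setting of Orlicz spaces,
{\it Sampl. Theory Signal Image Process.} {\bf 6} (2007), 29--52.

\bibitem{BS} {\sc C. Bennett, R. Sharpley}, Interpolation of Operators,
Academic Press, 1988.

\bibitem{BDR} {\sc C. de Boor, R. DeVore, A. Ron}, Approximation from
shift-invariant subspaces of $L_2(\rd)$, {\it Trans. Amer. Math. Soc.}
{\bf 341} (1994), 787--806.

\bibitem{CT} {\sc A.\,P. Calder\'on, A. Torchinsky}, Parabolic maximal
functions associated with a distribution, II, {\it Adv. Math.} {\bf 24} (1977),
101--171.

\bibitem{FS} {\sc C. Fefferman, E.\,M. Stein}, $H^p$ spaces of several
variables, {\it Acta Math.} {\bf 129} (1972), 137--193.

\bibitem{Gr} {\sc L. Grafakos}, Classical Fourier Analysis, 3rd ed., Springer,
2014.

\bibitem{GHHN} {\sc L. Grafakos, D. He, P. Honz\'{\i}k, H.\,V. Nguyen}, The
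H\"ormander multiplier theorem, I: The linear case revisited,
{\it Illinois J. Math.} {\bf 61} (2017), 25--35.

\bibitem{JZ} {\sc K. Jetter, D.-X. Zhou}, Order of linear approximation from
shift-invariant spaces, {\it Constr. Approx.} {\bf 11} (1995), 423--438.

\bibitem{Jia} {\sc R.-Q. Jia}, Approximation by quasi-projection operators in
Besov spaces, {\it J. Approx. Theory} {\bf 162} (2010), 186--200.

\bibitem{K26} {\sc Yu. Kolomoitsev}, Approximation by Kantorovich-type
operators in general Banach spaces, arXiv:2607.28246.

\bibitem{KP} {\sc Yu. Kolomoitsev, J. Prestin}, Approximation properties of
periodic multivariate quasi-interpolation operators, arXiv:2002.04247.

\bibitem{KS} {\sc Yu. Kolomoitsev, M. Skopina}, Approximation by multivariate
Kantorovich--Kotelnikov operators, arXiv:1811.07329.

\bibitem{KS21} {\sc Yu. Kolomoitsev, M. Skopina}, Approximation by multivariate
quasi-projection operators and Fourier multipliers, arXiv:2006.13272.

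\bibitem{KS22} {\sc Yu. Kolomoitsev, M. Skopina}, Uniform approximation by
multivariate quasi-projection operators, arXiv:2008.06977.

\bibitem{dLM} {\sc K. de Leeuw, H. Mirkil}, A priori estimates for differential
operators in $L_\infty$ norm, {\it Illinois J. Math.} {\bf 8} (1964), 112--124.

\bibitem{Mi} {\sc A. Miyachi}, On some Fourier multipliers for $H^p(\R^n)$,
{\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 27} (1980), 157--179.

\end{thebibliography}
\end{document}
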